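\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\numberwithin{equation}{section}

\newcommand{\crit}{\mathsf{cr}}
\newcommand{\case}[1]{\par\smallskip\noindent CASE #1: \,}

\begin{document}

\title{The critical number with a prescribed number of summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an abelian group of odd order $n$, and let $p$ be the smallest prime divisor of $n$. We study the least size which forces a subset of $G$ to represent every group element as a sum of exactly $k$ distinct elements. There is an absolute constant $c$ such that we obtain the exact value for every $k$ if $p \ge c$, and for every $G$ if both the number of summands and the number of unused elements are at least $c$. The answer is expressed by the hook lengths of a rectangle. For $n \ge c$ with $n \ne p, p^2$, it follows that at the classical critical size every element is already a sum of $k-1$ or $k$ distinct elements, for a single $k \le 2p$.
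\end{abstract}

\maketitle

\section{Introduction and Main Results} \label{1}

Let $G$ be an abelian group of order $n$, and let $p$ be the smallest prime divisor of $n$. For $A \subset G$ let $\Sigma_k(A)$ be the set of sums of $k$ distinct elements of $A$. The critical number $\crit(G)$ is the least size which forces a set $S \subset G \setminus \{0\}$ to satisfy $\bigcup_{k \ge 1} \Sigma_k(S) = G$. Its study goes back to P. Erd\H{o}s and H. Heilbronn \cite{EH}. It was completed by M. Freeze, W. Gao and A. Geroldinger \cite{FGG}, who proved that $\crit(C_{pq}) = p+q-2$ for primes with $p + \lfloor 2\sqrt{p-2} \rfloor + 1 < q < 2p$. For odd composite $n \ge 10$ the value is $n/p+p-2$, except that it is larger by one for $C_{pq}$ with primes $p \le q \le p + \lfloor 2\sqrt{p-2} \rfloor + 1$.

A finer invariant is the least size $\crit_k(G)$ which forces $\Sigma_k(A) = G$. For prime order it is given by the theorem of J.A. Dias da Silva and Y. ould Hamidoune \cite{DH}, and for even order we refer to \cite{RL, Ba, CH}. For odd composite order, B. Bajnok and S. Edwards \cite{Ba, BE} settled the cases where at most two elements are used or at most two are left unused, and Bajnok raised the general problem. Upper bounds of the form $\alpha n$ are due to V.F. Lev \cite{Le} for $k=3$, to B. Chen and J. Huang \cite{CH}, and to V. Goswami and R.K. Mistri \cite{GM}. Recently D. Han and Y. Ren \cite{HR} showed that, for $k \ge 4$, the best asymptotic density valid for all groups of odd order is $1/3$. Here we obtain exact values for the individual groups, which may be as small as about $2\sqrt n$.

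If $|A| = k+\ell$, then $\Sigma_k(A) = G$ is equivalent to $\Sigma_\ell(A) = G$, so we may suppose that $3 \le k \le \ell$. We put
\[
w_D(k,\ell) = \bigl| \{ (x,y) \in [0,k-1] \times [1,\ell] : D \mid x+y \} \bigr| \,.
\]
This is the number of hook lengths of the $k \times \ell$ rectangle which are divisible by $D$. Let $G_p$ be the Sylow $p$-subgroup of $G$. We call $G$ {\it wide} if $G_p$ has no cyclic subgroup of index $p$. We call $G$ {\it special} if $n = p(p+2)$, or if $p^2 \mid n$ and $G$ is not wide. Finally we set
\[
\delta(G,k) = \begin{cases} 1 & \text{if $k=p$ and $G$ is special,} \\ -p & \text{if $k=p$ and $G$ is wide,} \\ -1 & \text{otherwise.} \end{cases}
\]

\begin{theorem} \label{main}
There is an absolute constant $c$ with the following property. Let $n$ be odd, $3 \le k \le \ell$ and $k+\ell \le n$. Suppose that $p \ge c$, or that $k > p$ and $n \ge c$. Then $\Sigma_k(A) = G$ holds for every $A \subset G$ with $|A| = k+\ell$ if and only if
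\begin{itemize}
\item[(A)] $w_{n/d}(k,\ell) \ge d-1$ for every prime divisor $d$ of $n$, and
\item[(B)] $k \ell \ge n + \delta(G,k)$.
\end{itemize}
In particular, for $k \ge c$ this criterion holds in every abelian group of odd order.
\end{theorem}

For $d > 1$ we define $a_d$ and $s_d$ by $d-1 = k(a_d-1) + s_d$ and $s_d \in [1,k]$. If $n$ is composite, $p \ge c$ and $3 \le k < p$, then by \eqref{w3} below the theorem reads
\[
\crit_k(G) = \max \Bigl\{ \Bigl\lceil \frac{n-1}{k} \Bigr\rceil + k, \ \max_{d \mid n, \ d \text{ prime}} \Bigl( a_d \frac nd + s_d \Bigr) \Bigr\} \,.
\]
The range $k>p$ gives the following sharpening of the results of \cite{FGG}.

\begin{theorem} \label{second}
Let $n \ge c$ be odd and different from $p$ and $p^2$.
\begin{enumerate}
\item There is a $k \le 2p$ such that $\Sigma_{k-1}(S) \cup \Sigma_k(S) = G$ for every $S \subset G \setminus \{0\}$ with $|S| \ge \crit(G)$.
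\item Let $n = pq$ with $q$ prime. Then all sets $A \subset G$ with $|A| = p+q-1$ satisfy $\Sigma_k(A) = G$ if and only if $(k-p)(q-1-k) \ge p-1$. Such a $k$ exists if and only if $q > p + \lfloor 2\sqrt{p-2} \rfloor + 1$.
\end{enumerate}
\end{theorem}

The constant $c$ comes from a removal lemma, and we have not computed it. Apart from finitely many groups, Theorem \ref{main} leaves open only the range $3 \le k \le p < c$. There the criterion needs a modification: for $G = C_3^3$ and $(k,\ell) = (3,9)$ both conditions hold, but $(0,0,1) \notin \Sigma_3(\{0,1\}^2 \times C_3)$.

\medskip
\centerline{\it From now on, all groups are finite, abelian and of odd order.}

\section{Notation, tools and examples} \label{2}

Unless otherwise stated, $[a,b]$ is an interval of integers. A sequence is a finite multiset. For a set or sequence $S$, we write $S(C)$ for the number of its terms in $C$, and $\Sigma_u(S)$ for the set of sums of its subsequences of length $u$. The {\it density} of a set $A$ in a coset $C$ is $A(C)/|C|$. By $tB$ we mean the $t$-fold sumset of $B$. We always write $m = k+\ell$, and for a divisor $d$ of $n$ we write $D = n/d$. A pair $3 \le k \le \ell$ is {\it admissible} if it satisfies (A) and (B).

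The function $w_D$ is symmetric, and
\begin{equation} \label{w1}
w_D(k,\ell) = \sum_{i=0}^{k-1} \Bigl( \Bigl\lfloor \frac{m-1-i}{D} \Bigr\rfloor - \Bigl\lfloor \frac iD \Bigr\rfloor \Bigr) \,.
\end{equation}
Counting along the rows and columns of the rectangle gives
\begin{equation} \label{w2}
w_D(k,\ell) \ge k \lfloor \ell/D \rfloor, \qquad w_D(k,\ell) \ge \min \{k, \ell, m-D\},
\end{equation}
and $w_D(k,\ell) \ge m-D$ if $k, \ell \ge D$. From \eqref{w1} we see that, for $k \le D$,
\begin{equation} \label{w3}
w_D(k,\ell) \ge d-1 \quad \Longleftrightarrow \quad m \ge a_d D + s_d \,.
\end{equation}
If $n$ is composite, then \eqref{w1} and condition (A) for the prime $p$ also yield
\begin{equation} \label{size}
m \ge n/p + p - 1 \ge D + d - 1 \quad \text{for all } d \mid n \text{ with } 1<d<n \,.
\end{equation}

Our first tool combines the Cauchy-Davenport Theorem with \cite{DH}.

\begin{theorem}[Cauchy-Davenport, Dias da Silva-Hamidoune] \label{DH}
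Let $Q$ have prime order, $B_1, \ldots, B_h \subset Q$ and $t_i \in [0, |B_i|]$. Then
\[
|\Sigma_{t_1}(B_1) + \ldots + \Sigma_{t_h}(B_h)| \ge \min \Bigl\{ |Q|, 1 + \sum_i t_i (|B_i| - t_i) \Bigr\} \,.
\]
\end{theorem}

Let $S$ be a sequence over such a group, of length $u+v$ and with multiplicities at most $h$. List equal terms consecutively, form $h$ sets according to the position modulo $h$, and let $t_i$ be the number of positions $\le u$ in the $i$-th set. This gives the known bound (compare \cite{DG})
\begin{equation} \label{seq}
|\Sigma_u(S)| \ge \min \{ |Q|, 1 + w_h(u,v) \} \,.
\end{equation}

The next statement results from applying the theorem of M. DeVos, L. Goddyn and B. Mohar \cite{DGM} to each summand in $Q/L$, and Kneser's Theorem to their sum. An ordinary summand $T$ is treated as $\Sigma_1(T)$.

\begin{theorem}[Kneser, DeVos-Goddyn-Mohar] \label{Kn}
Let $S_1, \ldots, S_t$ be sequences over a group $Q$ and $u_i \in [1,|S_i|]$. Suppose that $Y = \sum_i \Sigma_{u_i}(S_i) \ne Q$, and let its stabilizer $L$ have index $d$. Then
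\[
\sum_{C \in Q/L} \mathsf c(C) \le d + \sum_i u_i - 2, \quad \text{where} \quad \mathsf c(C) = \sum_i \min \{u_i, S_i(C)\} \,.
\]
\end{theorem}

We call $\mathsf c(C)$ the {\it count} of $C$. If $\sum u_i = k$, the upper bound equals $k a_d + s_d - 1$.

B. Green's removal lemma \cite{Gr} says the following, for fixed $t \ge 3$ and $n \to \infty$. If $b_1 + \ldots + b_t = x$ has $o(n^{t-1})$ solutions with $b_i \in B_i \subset G$, then all solutions can be destroyed by deleting $o(n)$ elements from each $B_i$.

\begin{lemma} \label{rem}
Fix $t \ge 3$ and $\varepsilon > 0$.
\begin{enumerate}
\item If $B \subset G$ and $\Sigma_t(B) \ne G$, then all but $o(n)$ elements of $B$ lie in $a$ cosets of a subgroup of index $d>1$, where $t(a-1) \le d-2$.
\item Let $p$ be sufficiently large. If $B_1, \ldots, B_t \subset G$ have densities at least $\varepsilon$ with sum at least $1+\varepsilon$, then every element of $G$ is a sum of pairwise distinct elements $b_i \in B_i$.
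\item Let $p$ be sufficiently large. If $|B| \ge n/25$ and $u \in [60, |B|-60]$, then $\Sigma_u(B) = G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $O(n^{t-2})$ solutions have two equal terms. So (1) and (2) follow from the removal lemma and Theorem \ref{Kn}, which bounds the total size of $t$ nonempty sets with sum different from $G$ by $n + (t-2)n/p$. In (3) we may suppose that $u \le |B|/2$. We fix $u-60$ summands and apply (2) to the remaining elements.
\end{proof}

We turn to the examples. For cyclic groups and $k=3$ the resulting bounds are those of Bajnok \cite{Ba}.

\begin{proposition} \label{nec}
Let $3 \le k \le \ell$ and $m \le n$. If $(k,\ell)$ is not admissible, then $\Sigma_k(A) \ne G$ for some $A \subset G$ with $|A| = m$.
\end{proposition}

\begin{proof}
If (A) fails for $d$, fill up the cosets $0,1,2,\ldots$ of a subgroup of index $d$ in this order with $m$ elements. By \eqref{w1}, the sums meet at most $w_D(k,\ell)+1 < d$ cosets. So suppose that (A) holds and (B) fails. By \eqref{size}, we have $\delta(G,k) \ne -p$.

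If $G$ is cyclic and $k\ell \le n-2$, take an interval. If $n = p(p+2)$ and $(k,\ell) = (p,p+2)$, let $|H| = p+2$ and take $p+1$ elements from each of two cosets of $H$. A sum which lies in $H$ uses only one of the two parts. The sums from each part miss one element of $H$, and after translating one part by an element of $H$ they miss the same one.

There remain the cases where $n = p^2$ or $n$ has at least three prime factors, counted with multiplicity. Then $k \le p$, for otherwise $k\ell \ge (p+1)^2 > n$ or $k \ell \ge (p+1)(n/p-2) > n$, respectively. Assume that a prime $d \mid n$ is not congruent to $0$ or $1$ modulo $k$. Then $t = ka_d - d \ge 1$, and \eqref{w3} gives
\begin{equation} \label{excess}
k \ell \ge n - k + t(D-k) \,.
\end{equation}
For $D \ge p^2$ this exceeds $n$. For $n = p^2$ we have $k<p$ and $t \ge 2k-p$, so $t(p-k) \ge t+p-k-1 \ge k-1$. In both cases (B) holds, a contradiction. Hence every prime divisor of $n$ equals $k$ or is congruent to $1$ modulo $k$.

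If $H$ has prime index $ka+1$, $B \subset H$ and $\Sigma_k(B) \ne H$, then adjoining the full cosets $1, \ldots, a$ to $B$ creates no new sum in $H$. This operation does not change the difference between $k\ell$ and the group order, so it suffices to give examples in subgroups of $G_p$. If $k<p$, take an interval in $C_p$ with $k\ell = p-1-k$. If $k = p = |G_p|$, take $G_p$, for which $\ell = 0$. If $k=p$ and $p^2 \mid n$, then $G_p$ has a subgroup $K$ of order $p$ with cyclic quotient, of order $pa$ say. Take the cosets $0, \ldots, a$ of $K$. Then $k\ell = |G_p|$, and at most two of the sums lie in $K$. In each case we arrive at the largest $\ell$ which violates (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}, based on \ref{main}]
Let $n = pq$ and $m = p+q-1$. Then $k\ell - (n-1) = (k-p)(q-1-k) - (p-1)$. If this is negative, an interval is a counterexample. Otherwise $k,\ell > p$, and \eqref{w1} gives $w_D(k,\ell) \ge w_D(p,q-1)$, which implies (A). A solution $k$ exists if and only if $(q-p-1)^2 \ge 4p-3$. As odd squares are congruent to $1$ modulo $8$, this means $(q-p-1)^2 > 4p-8$. This proves (2).

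For (1) we consider $A = S \cup \{0\}$. In the case just treated we take $k = p+1$ if $q>2p$, and the least solution otherwise. If $q \le p + \lfloor 2\sqrt{p-2} \rfloor + 1$, the pair $(p+1,q-1)$ is admissible. If $n$ has at least three prime factors, we take $m = n/p+p-1$ and $k=2p$. Then (B) is clear, and we check \eqref{w3}. If $a_d = 1$, then $m \ge D+d-1$. If $a_d \ge 2$, then $d > pa_d + s_d$, and so $n/p \ge a_d D + s_d$.
\end{proof}

\section{The setting and the plan of the proof} \label{3}

It remains to show that admissibility is sufficient. For prime $n$ this is Theorem \ref{DH}. We put $k_0 = 10^6$, choose $p_0$ sufficiently large, and then choose $n_0$ sufficiently large in terms of $p_0$. For the rest of the paper we assume that $n$ is composite, $(k,\ell)$ is admissible, and
\[
A \subset G, \qquad |A| = m, \qquad \Sigma_k(A) \ne G \,.
\]
If $p \ge p_0$, we also assume that $n$ is minimal among all such counterexamples with smallest prime divisor at least $p_0$. A coset is {\it covered} if it is contained in $\Sigma_k(A)$.

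\begin{lemma} \label{arith}
Let $d \mid n$, $1<d<n$ and $k \le D$.
\begin{enumerate}
\item We have $m \ge a_d D + s_d$.
\item Let $p \ge p_0$ and $s_d = k$, and let $G'$ be a subgroup or a quotient of $G$ of order $D$. Then $\Sigma_k(B) = G'$ for every $B \subset G'$ with $|B| \ge m - a_d D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $a = a_d$ and $s = s_d$.

(1) We may suppose that $d$ is composite. If $s = k$, the claim is $k\ell \ge n-D$. If $s = k-1$, then $k \mid d$ and the claim is $k \ell \ge n-k$. Both follow from (B). So let $s \le k-2$. If $k \le p$, then some prime $d' \mid d$ is not congruent to $0$ or $1$ modulo $k$, and
\[
m \ge a_{d'} n/d' \ge n/k + n/(kd') \ge n/k + D \ge aD+s \,.
\]
If $k>p$, then $d - pa \ge s+1-p$, and $d - pa \ge 0$ because $d \ge p^2$. Thus $m \ge n/p+p-1 = aD + (d-pa)D/p + p-1 \ge aD+s$.

(2) For $\ell' = \ell - aD$ we have $k\ell' - D = k\ell - n$. If $k=p$, then $G'$ and $G$ have isomorphic Sylow $p$-subgroups. Hence, if $D$ is prime, we have $k\ell' \ge D-1$, and Theorem \ref{DH} applies. If $D$ is composite, we show that $(k,\ell')$ or $(\ell',k)$ is admissible for $G'$.

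Let $d'$ be a prime divisor of $D$ with $k \le D/d'$. If $s_{d'} = k$, then (A) for $d'$ follows from $k\ell' \ge D-p$. Otherwise $ka_{d'} \ge d'$, and
\[
m - aD \ge a_{d'} (ka+1) D/d' + s_{d'} - aD \ge a_{d'} D/d' + s_{d'} \,.
\]
If $k \le p$, this settles (A), and $\ell' \ge k$. Moreover $\delta(G',k) = \delta(G,k)$, unless $k=p$ and $D = p(p+2)$, in which case $k\ell > n$ by \eqref{excess}. If $k>p$, then \eqref{size} and $n/k > D$ give
\[
\ell' > D/k + (k-p)(D/p-1) - 1 \ge D/k + D/p - 2 \,.
\]
So $k\ell' > D$, and for $k > D/d'$ we get $w_{D/d'}(k,\ell') \ge \ell' \ge d'-1$.
\end{proof}

We follow the two steps of G.T. Diderrich's method \cite{Di}, which also underlies \cite{FGG}: first a class modulo a subgroup is represented, and then the class is filled. In Section \ref{4} we show that $A$ cannot be dense in a coset. The use of \cite{DGM} for the first step also occurs in \cite{CH}. In Section \ref{5} we choose a subgroup of prime order, fill it by as few summands as possible, and move the other summands to represent all classes.

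\section{Sets which are dense in a coset} \label{4}

\begin{lemma} \label{conc}
Let $C$ be a coset of a subgroup of prime index $d$, let $B = A \cap C$ and $\tau \in \mathbb N$. If $k \ge d+\tau$ and $|B| \ge d+2\tau$, then $\Sigma_t(B)$ is not a full coset for some $t \in [\tau, |B|-\tau]$.
\end{lemma}

\begin{proof}
By \eqref{size} we can split $A \setminus C$ into sets $E$ and $F$ with $|E| = d-1$. Since $k - |F| = |B|+d-1-\ell \le |B| - \tau$, there is an $F' \subset F$ with $k - |F'| \in [\tau+d-1, |B|-\tau]$. Take $F'$, any subset of $E$, and the remaining $t \in [\tau,|B|-\tau]$ summands from $B$. By the Cauchy-Davenport Theorem these choices represent all $d$ classes. If every $\Sigma_t(B)$ were full, all classes would be covered.
\end{proof}

A subgroup $H$ of index $d>1$ and order $D \ge k$ is called {\it tight} if there are $a_d$ cosets, the {\it main} cosets, with the following properties.
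\begin{itemize}
\item At most $D$ elements of $A$ lie outside the main cosets. If $k=3$, these elements lie in a single coset.
\item Each main coset $C$ has $A(C) \ge D/2+k$, or else $p \ge 5$, $D$ is prime and each has $A(C) \ge \max \{k+2, (D+3)/2\}$.
\end{itemize}
For a main coset $C$, the set $\Sigma_t(A \cap C)$ is a full coset for all $t \in [2,k]$. This follows from the pigeonhole principle after fixing $t-2$ summands, or from Theorem \ref{DH}.

\begin{lemma} \label{tight}
Let $H$ be tight. Then there is a coset $C_0$ of a subgroup $H' \supset H$, disjoint from the main cosets of $H$, such that $d = (G:H') > 1$ satisfies $s_d = k$ and $A(C_0) \ge m - a_d D$, and $\Sigma_k(A \cap C_0)$ is not a full coset. In particular, for $p \ge p_0$ there is no tight subgroup.
\end{lemma}

\begin{proof}
Let $T \subset G/H$ be the set of main cosets, $\bar A$ the image sequence of $A$, and $Y_t = tT + \Sigma_{k-t}(\bar A)$ for $t \in [0,2]$. Thus $Y_t$ consists of the classes represented with at least $t$ summands from main cosets.

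Suppose that some $Y_t \ne G/H$ has a nontrivial stabilizer $H'/H$, of index $d'$. Every $H'$-coset containing a main coset has count $k$. By Theorem \ref{Kn} there are at most $a_{d'}$ of them. As $m > a_{d'}|H'|$, there are exactly $a_{d'}$, and each contains at least $|H'| - |H| \ge |H'|/2+k$ elements of $A$. So $H'$ is tight, and we replace $H$ by $H'$. After finitely many such steps, Theorem \ref{Kn} shows that
\begin{equation} \label{light}
Y_t \ne G/H \quad \Longrightarrow \quad \sum_{C \notin T} \min \{k-t, A(C)\} \le s-1,
\end{equation}
where $d = (G:H)$, $a = a_d$ and $s = s_d$. Let $z$ be the number of elements of main cosets which are not in $A$. Then $\mu = m - aD + z \ge s+z$ elements of $A$ lie outside the main cosets.

All classes in $Y_2$ are covered, so \eqref{light} applies with $t=2$. Hence some $C_0 \notin T$ has $A(C_0) \ge k-1$, we have $s \ge k-1$, and at most $s-k+1 \le 1$ of the $\mu$ elements lie outside $C_0$ (none if $k=3$). Thus $A(C_0) \ge z+k-1$. Consider a representation with exactly one summand from a main coset. It has $t_0 \in [1,k-1]$ summands from $C_0$, and $|\Sigma_{t_0}(A \cap C_0)| \ge A(C_0) - t_0 + 1 > z$. By the pigeonhole principle, all classes in $Y_1$ are covered.

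Now \eqref{light} with $t=1$ gives $s = k$ and $A(C_0) = \mu \ge k$, and then \eqref{light} with $t=0$ gives $Y_0 = G/H$. So a class which is not covered is represented with all summands from $C_0$. The last assertion follows from Lemma \ref{arith}(2).
\end{proof}

\begin{proposition} \label{smallp}
It is impossible that $p < p_0$, $k>p$ and $n \ge n_0$.
\end{proposition}

\begin{proof}
\case{1} $k \le 5p$. By Lemma \ref{rem}(1), all but $o(n)$ elements of $A$ lie in $a \le a_d$ cosets of a subgroup $H$ of index $d$. As $1/p - o(1) \le a/d < 1/k + 1/d$, the index is bounded. Since $m > a_d D$, we have $a = a_d$, and $H$ is tight. The coset $C_0$ of Lemma \ref{tight} contains only $o(n)$ elements of $A$, but also at least $n/p - n/k$, a contradiction.

\case{2} $k > 5p$. Every $B \subset A$ with $|B| = \lceil m/2 \rceil$ has $\Sigma_{5p}(B) \ne G$. In Lemma \ref{rem}(1), $a \ge 2$ would give $a/d < 2/(5p)$, whereas $|B| \ge n/(2p)$. So all but $o(n)$ elements of $B$ lie in one coset of a maximal subgroup. Let $C$ be such a coset. If $|A \setminus C| \ge m/20$, choose a new set $B$ with exactly $\lceil m/20 \rceil$ elements outside $C$. Its coset $C'$ differs from $C$, and $|C \cap C'| \ge 0.45m - o(n) > n/p^2$, which is impossible. Hence $B_0 = A \cap C$ has more than $0.95m \ge 0.95|C|$ elements, and the index is less than $2p$.

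Translate $B_0$ into the subgroup. Every element of the subgroup is a sum of two, and also of three, distinct elements of $B_0$. Moreover $B_0$ contains more than $|C|/4+3$ pairs $\{x,-x\}$. So $\Sigma_t(B_0)$ is full for $2 \le t \le |B_0|/2$, and hence for all $t \in [2,|B_0|-2]$. This contradicts Lemma \ref{conc}.
\end{proof}

{\it From now on we suppose that $p \ge p_0$.}

\begin{proposition} \label{dense}
Let $k \ge k_0$, and let $H_0$ be a proper subgroup of order $D_0$. Suppose that $k \le D_0/100$, or that $D_0$ is prime and $k \le D_0 - 30$. Then $A$ has density less than $0.35$ in every coset of $H_0$.
\end{proposition}

\begin{proof}
Assume that the set $T$ of cosets with density at least $0.35$ is nonempty. Let $S$ arise from the image sequence of $A$ by deleting six copies of each element of $T$, and put $Y = 3T + \Sigma_{k-3}(S)$. Each class in $Y$ has a representation which takes at least three summands from cosets in $T$ and leaves at least three elements unused in each of these cosets. So the class is covered. For prime $D_0$ this follows from Theorem \ref{DH}, as $3(0.35D_0 - 3) \ge D_0$. Otherwise it follows from Lemma \ref{rem}(2) after fixing $k-3$ summands. Thus $Y \ne G/H_0$.

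Let $H/H_0$ be the stabilizer of $Y$, let $d = (G:H)$, $a = a_d$ and $s = s_d$. The counts of the $H$-cosets add up to at most $ka+s-1$. Call an $H$-coset $C$ main if $A(C) \ge \max\{0.35D, k+3\}$. Main cosets have count $k$; for $H \ne H_0$ note that $k \le D/p$ and $S(C) \ge 0.99A(C)$. So there are $a-x$ main cosets with $x \ge 0$. The other cosets have total count at most $kx+s-1$, and by Lemma \ref{arith}(1) they contain $\mu \ge xD+s$ elements of $A$.

\case{1} $k \le 0.35D-3$. Every other coset has count at least $(k-3)A(C)/(0.35D)$. Hence $\mu < 0.36(x+1)D$. This forces $x=0$, and the main cosets have density at least $0.64$.

\case{2} $k > 0.35D-3$. Then $H = H_0$ has prime order $D \ge k+30$. Every other coset has count at least $A(C)-5$, and its count is $A(C)$ if $A(C) \le 0.35D-5$. Hence $(1-15/D)\mu \le kx+s-1$. This forces $x=0$ and $\mu \le s+15$, so the main cosets contain at least $D-15$ elements of $A$.

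In both cases $H$ is tight (if $D$ is composite, then $k \le D/100$). This contradicts Lemma \ref{tight}.
\end{proof}

\begin{proposition} \label{dense2}
If $k < k_0$, then $A$ has density less than $0.95$ in every coset of every nontrivial proper subgroup.
\end{proposition}

\begin{proof}
Otherwise let $H$ be maximal among the proper subgroups for which this fails, and let $d = (G:H)$, $a = a_d$, $s = s_d$. Let $\alpha_C$ be the density of $A$ in $C \in G/H$. The symbol $o(1)$ refers to $p_0 \to \infty$. With $\eta = 1/(2k_0)$ and real $0.1 \le \tau \le 0.9$ put
\[
T_\tau = \{C : \alpha_C \ge \tau + \eta\}, \qquad Z = \{C : A(C) \ge k-2\} \,.
\]
By the pigeonhole principle, all classes in $Y_\tau = T_\tau + T_{1-\tau} + \Sigma_{k-2}(\bar A)$ are covered. So the stabilizer $L_\tau$ of $Y_\tau$ is proper, and Theorem \ref{Kn} gives
\begin{equation} \label{slide}
|T_\tau| + |T_{1-\tau}| + (k-2)|Z+L_\tau| \le d + (k-2)|L_\tau| = (1+o(1))d \,.
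\end{equation}
For uniformly random $\tau$, a coset $C$ belongs to $T_\tau$ with probability at least $(9\alpha_C-1)/8$. Hence the mean of $|T_\tau| + |T_{1-\tau}| + (k-2)|Z|$ is at least
\[
\Bigl(k - \frac94\Bigr)|Z| + \frac94 \sum_{C \in Z} \alpha_C \,.
\]
Since $|Z| \ge \sum_Z \alpha_C \ge (1-o(1))d/k$, both quantities are $(1+o(1))d/k$. So the same holds for every $|T_\tau|$, and by \eqref{slide} for every $|Z+L_\tau|$. Thus $A$ has density $1-o(1)$ in some coset of the preimage of $L_\tau$. By the maximality of $H$, every $L_\tau$ is trivial.

Let $\mu$ elements of $A$ lie outside $Z$, and write $m/D = a+y$, so that $y>0$. Now Theorem \ref{Kn} says that $|T_\tau| + |T_{1-\tau}| + (k-2)|Z| + \mu \le ka+s-1$, and averaging gives
\[
\Bigl(k - \frac94\Bigr)(|Z|-a) + \frac94 y + \frac{\mu}2 \le s-1 \,.
\]
As $|Z| - a > -\mu/D$, we obtain $\mu \le 3k$ and $|Z| \ge a$. If $|Z| = a$, then $H$ is tight. If $|Z| > a$, then $s \ge k-1$, and so $s = k$ because $k \nmid d$. Then $y \ge 1/k$, and the inequality forces $|Z| = a+1$. The choice $\tau = 1/2$ gives $|T_{1/2}| \le a$. So one member of $Z$ has density less than $1/2+\eta$, and all others have density at least $1/2 + 1/k - \eta - o(1)$. Again $H$ is tight, contrary to Lemma \ref{tight}.
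\end{proof}

\section{Proof of Theorem \ref{main}} \label{5}

Let $q$ be the largest prime divisor of $n$, $K$ a subgroup of order $q$, $Q = G/K$ and $\nu = |Q|$. We call the elements $i \in Q$ {\it rows}, and $f(i) = A(i)$ their {\it lengths}. Let $f_0 \ge f_1 \ge f_2$ be the three largest lengths. Nonnegative functions on $Q$ are identified with sequences.

A {\it selection} is an integer function $\kappa$ with $0 \le \kappa \le f$. It has {\it size} $\sum \kappa(i)$, {\it class} $\sum \kappa(i) i$, and {\it gain} $\sum \kappa(i)(f(i) - \kappa(i))$. By Theorem \ref{DH}, the class of a selection of size $k$ and gain at least $q-1$ is covered. We often use the identity
\begin{equation} \label{add}
\operatorname{gain}_f(\kappa+\kappa') = \operatorname{gain}_f(\kappa) + \operatorname{gain}_{f-2\kappa}(\kappa') \,.
\end{equation}

Put $\kappa_0 = 0$ and $f^{(t)} = f - 2\kappa_t$. For $t \in [1,k]$, let $\kappa_t$ arise from $\kappa_{t-1}$ by selecting one more element in a row where $f^{(t-1)}$ is largest. This raises the gain by $g_t = \max f^{(t-1)} - 1$, and $g_1 \ge \ldots \ge g_k \ge 0$. By concavity, $\Gamma_t = g_1 + \ldots + g_t$ is the largest gain of a selection of size $t$. Let $j$ be the least index with $\Gamma_j \ge q-1$, and $j = \infty$ if there is none. If $j$ is finite, then $f^{(j)} \ge 0$, and \eqref{add} shows that
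\begin{equation} \label{rest}
\Sigma_{k-j}(f^{(j)}) \ne Q \,.
\end{equation}

\begin{lemma} \label{spread}
Let $H$ be a subgroup of index $d>1$, and let $S$ be a sequence over $G/H$ of length $u+v$ with multiplicities at most $\sigma D$. Suppose that $u \le k$ and $uv \ge 2.1 \sigma k \ell$. Then $\sum_C \min\{u, S(C)\} \ge u + \min\{v,d\}$. If $d$ is prime, then $\Sigma_u(S) = G/H$.
\end{lemma}

\begin{proof}
Put $h = \lfloor \sigma D \rfloor$. Since $\ell \ge D/2$, we have $v \ge h$, and so $u \lfloor v/h \rfloor \ge uv/(2h) \ge 1.05 k\ell/D \ge d$. The second claim now follows from \eqref{seq}. If $u \ge h$, the sum equals $u+v$. If $u<h$, then by concavity it is smallest when all nonzero multiplicities but one are equal to $h$, so it is at least $u + u\lfloor v/h \rfloor$.
\end{proof}

\begin{lemma} \label{middle}
Suppose that $k \ge k_0$, $f_0 < 0.45q$ and $j \le 0.95k$. Then $\nu$ is composite and $\ell - j < \nu$.
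\end{lemma}

\begin{proof}
Put $u = k-j$ and $v = \ell-j$. If $j \le k/100$, then $uv \ge 0.98k\ell$, and we take $\sigma = 0.45$. Otherwise $uv \ge k\ell/400$ and $\max f^{(j)} \le q/(j-1)+1$, and we take $\sigma = 1/1000$. So Lemma \ref{spread} applies to $f^{(j)}$ modulo every proper subgroup of $Q$. The claim follows from \eqref{rest} and Theorem \ref{Kn}.
\end{proof}

If $k \le \nu$, we put $b = a_q$, $s = s_q$, $e = f-b$ and $r = \sum e(i) = m - b\nu \ge s$. A row is {\it long} if $e(i) > 0$. Let $P$ be the number of long rows, and let $W$ be the sum of $e(i)-1$ over the long rows. Then $P+W \ge r$, with equality only if $e \ge 0$.

\begin{lemma} \label{flat}
Suppose that $k \le \nu/1000$, or that $\nu$ is prime and $k<\nu$. If $s=k$, then $W \ge 2$.
\end{lemma}

\begin{proof}
Here $q-1 = kb$, so $k$ distinct long rows have enough gain. By Lemma \ref{arith}(2), we have $P<r$. Assume that $W \le 1$. Then $e \ge 0$, one row $i_0$ has $e(i_0) = 2$, and the set $Z$ of the other long rows has $r-2$ elements. By (B), $|Z| \ge k-1$, and $|Z| \ge k$ if $\nu$ is composite.

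Let $y$ be a class which is not covered. Selecting $i_0$, a $(k-2)$-subset $U_0 \subset Z$, and any row outside $U_0$ gives gain at least $kb$. Therefore $y - i_0 - \sum U_0 \in U_0$ for all such $U_0$. So for every $(k-1)$-subset $U \subset Z$, the element $x = y - i_0 - \sum U$ satisfies $x+z \in U \setminus \{z\}$ for all $z \in U$. Thus $U$ has a nontrivial stabilizer. For prime $\nu$ this is impossible.

Otherwise take two such sets with $U \setminus U' = \{z\}$ and $U' \setminus U = \{z'\}$. Since $U$ has at least two nonzero periods, there are nonzero periods $x$ of $U$ and $x'$ of $U'$ with $z+x+x' \ne z'$. Then successively $z+x$, $z+x+x'$ and $z+x'$ lie in $U \cap U'$. Hence $z \in U'$, a contradiction.
\end{proof}

\begin{lemma} \label{support}
Let $k \le \nu/1000$.
\begin{enumerate}
\item If at least $0.9\nu$ rows are nonempty, then $k = q = p$ and $f_0 \le 2$.
\item If fewer than $0.9\nu$ rows are nonempty and $k \ge k_0$, then $j \le \lceil k/2 \rceil$.
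\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $e' = f^{(k-2)} - b$, $\gamma = \max e'$ and $\Gamma' = \Gamma_{k-2} - (k-2)(b-1)$. As $\sum e'(i) = r-2k+4 > -\nu$, we have $\gamma \ge 0$, and $\Gamma' \ge (k-2)\gamma$. Call a row exhausted if $f^{(k-2)}(i) \le 0$. There are at most $0.11\nu$ such rows. Choose $y$ such that the sum of $y$ and the class of $\kappa_{k-2}$ is not covered, and split $Q$ into the row $y/2$ and the pairs $\{i,y-i\}$. By \eqref{add}, a pair without an exhausted row has $e'$-sum at most $s - \Gamma' - 1$. Any other pair has $e'$-sum at most $\gamma - b$.

If $\Gamma' \ge s$, these two bounds are at most $-\gamma'$ and $2\gamma'$, where $\gamma' = \max\{1,\gamma-2\}$. Then $\sum e'(i) \le \gamma'(4 - 0.17\nu) < -2k$, a contradiction. So $\Gamma' < s$. If $k = s = 3$ and $\Gamma' = 2$, then $\gamma \le 2$ and both bounds are at most $0$. This gives $r \le 4$, contrary to (B).

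If $P \le k-2$, then $\Gamma' \ge P+W \ge s$. Hence $P \ge k-1$ and $\Gamma' \ge k-2+\min\{W,k-2\}$. It follows that either $s = k$ and $W \le 1$, which Lemma \ref{flat} excludes, or $s = k-1$ and $W=0$. Thus $k = q$, $b=1$ and $f_0 \le 2$. If $q>p$, then $P-q \ge m-\nu-q \ge 2\nu/p-3$ by \eqref{size}. So by \eqref{w2} the pair $(q,P-q)$, suitably ordered, is admissible for $Q$. Then every class is a sum of $q$ distinct long rows and is covered, a contradiction.

(2) By Lemma \ref{rem}(3), we have $P < \nu/25$. The sum of $e$ over the long rows is at least $0.1b\nu > 2bP + 2k$. So $g_t \ge 2b$ for all $t \le k$, and $kb \ge q-1$ gives the claim.
\end{proof}

\begin{proposition} \label{smallk}
We have $k \ge k_0$.
\end{proposition}

\begin{proof}
Otherwise fewer than $0.9\nu$ rows are nonempty by Lemma \ref{support}, and $f_0 < 0.95q$ by Proposition \ref{dense2}. Also $f_0 \ge 1.1q/k$. Put $\theta = (q+k^2-f_0)/(k-1)$, so that $k \le q/(20k) \le \theta < f_0$, and let $L_x = \{i : f(i) \ge x\}$. For real $\theta \le \tau \le f_0$, every class in
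\[
L_\tau + L_{\theta+f_0-\tau} + (k-2)L_\theta
\]
has a selection of gain at least $(k-1)\theta + f_0 - k^2 = q$. By Theorem \ref{Kn}, the sizes of the $k$ summands add up to at most $\nu(1+k/p)$. But the mean of this sum over $\tau$ is at least
\[
\frac{k}{f_0-\theta} \sum_{f(i)>0} (f(i)-\theta) \ge \nu \, \frac{q - 0.9k\theta}{q+k^2-k\theta} \ge 1.004\nu \,,
\]
a contradiction.
\end{proof}

\begin{proposition} \label{pq}
It is impossible that $n = pq$ with $p<q$.
\end{proposition}

\begin{proof}
Here $\nu = p$, $m \ge p+q-1$ and $k\ell \ge n-1$.

\case{1} $f_0 \ge 0.45q$. Then $j \le 3$, and $k \ge q-29$ by Proposition \ref{dense}. If $f_0 < 0.6q$, then $w_h(k-j,\ell-j) \ge m-2j-h \ge p$ for $h = \lfloor 0.6q \rfloor$, contrary to \eqref{seq} and \eqref{rest}. So $f_0 \ge 0.6q$.

By \eqref{w2}, \eqref{seq} and \eqref{add}, there is no selection $\kappa$ of size at most $k-p+1$ and gain at least $q-1$ such that $f-2\kappa \ge 0$ has at least $p-1$ terms outside a longest row. If $f_0 = q$ and $k \ge p$, one element of the longest row is such a selection. Let $f_0<q$ and $k>p$. If $f_1 \le f_0-4$, two elements of the longest row form such a selection. Otherwise we take one element from each of the two longest rows. This works unless $m-f_0-2 < p-1$, that is, $m = p+q-1$ and $f_0 = q-1$. But then $f_1 \ge q-4$ gives $q \le p+4$, and $k\ell \le m^2/4 < n-1$.

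Thus $k \le p$, and $f_0<q$ if $k=p$. Let $T$ consist of those of the two longest rows which have length at least $0.6q$. Every class in $2T + \Sigma_{k-2}(f - 4 \cdot 1_T)$ has a selection of gain at least $2(0.6q-2)$. So the total count is at most $p+k-2$. This forces $f_2 \le k-2$, and then the total count is at least
\[
\min\{k,f_0-2\} + \min\{k,f_1-2\} + m - f_0 - f_1 \,.
\]
Hence one of the numbers $2k + \max\{0,m-2q\}$, $k+m-f_0-2$ and $m-4$ is at most $p+k-2$. However, if $k \le p-2$, then $m \ge 2q+p-1-k$ by \eqref{w3}. If $k = p-1$, then $\ell \ge q+2$ by (B). If $k=p$, then $\ell \ge \max\{q,p+3\}$ by (B), and $f_0<q$. In each case all three numbers are at least $p+k-1$, a contradiction.

\case{2} $f_0 < 0.45q$. By Lemmas \ref{middle} and \ref{support}, we have $j > 0.95k$ and $k > p/1000$. Put $\Gamma = \Gamma_k$, $g = g_k$ and $\Delta = \Gamma - q+1$. The number $\Gamma$ is the minimum of
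\[
k\theta + \sum_i \lfloor \max\{0,f(i)-\theta\}^2/4 \rfloor
\]
over the integers $\theta \ge 0$. By convexity, it can only decrease if the lengths are made as equal as possible. So $\Gamma \ge w_p(k,\ell) \ge q-1$, by the selection used for \eqref{seq}. Thus $j \le k$, and $q-1 > \Gamma_{j-1} \ge 0.94\Gamma$ gives $\Delta < 0.06\Gamma$. If $k \ge p$, then $\Gamma_p \ge m-p \ge q-1$ and $j \le p$. So in any case $k < 1.06p$.

Write $k_i = \kappa_k(i)$ and $\ell_i = f(i) - k_i$. Removing an element from row $i$ lowers the gain by $\lambda_i = \ell_i-k_i+1$, and adding one raises it by $\lambda_i - 2$. We have $\lambda_i \ge g$ if $k_i>0$, and $\lambda_i \le g+2$ if $\ell_i>0$. A row with $k_i>0 = \ell_i$ has length $1$, and there are at most $k-j < 0.05k$ such rows. Let
\[
U_0 = \{i : k_i>0, \ \lambda_i = g\}, \qquad V_0 = \{i : \ell_i>0, \ \lambda_i = g+2\},
\]
and let $u$, $v$ be their sizes. The last elements selected in $U_0$ may be moved to any $u$ rows of $U_0 \cup V_0$ without changing the gain. So $uv \le p-2$ by Theorem \ref{DH}. In Chebyshev's identity
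\[
p\Gamma - k\ell = \sum_{\{i,i'\}} (k_i - k_{i'})(\ell_i - \ell_{i'})
\]
a negative term equals $-1$ and comes from $U_0 \times V_0$. Hence the sum $X$ of the positive terms satisfies
\begin{equation} \label{X}
0 \le X \le p(\Delta-1) + uv+1 < p\Delta \,.
\end{equation}
A row with $k_i = 0$ contributes at least $\Gamma - kf(i)$ to $X$. In particular $\Delta \ge 1$, and the number of empty rows is less than $\min\{\Delta, 0.06p\}$.

\smallskip
{\it Suppose that $\Delta \ge 8$.} We have $\Gamma_{k-2} \ge \Gamma - 2g-2$. Let $V$ be the set of rows in which an element can be added to $\kappa_{k-2}$ with an increase of at least $g+1-\Delta/2$. It contains all rows with $k_i\ell_i>0$. A nonempty row outside $V$ with $k_i=0$ contributes at least $k(g-f(i)) \ge k\Delta/4$ to $X$, so there are at most $4000$ of them. Thus $|V| \ge 0.8p$ and $\Sigma_2(V) = Q$. Hence all classes are covered.

\smallskip
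{\it Suppose that $2 \le \Delta \le 7$.} If fewer than $k/3$ rows had $k_i>0$, then $\Gamma \ge kg + \sum k_i^2 - k \ge kg+2k$. Each of the other rows would contribute at least $k$ to $X$, contrary to $X<7p$. So for some $\alpha \in [g,g+2]$, at least $k/12$ rows have $k_i\ell_i>0$ and $\lambda_i = \alpha$. These rows lie in both of the sets
\[
U = \{i : k_i>0, \ \lambda_i \le \alpha\}, \qquad V = \{i : \ell_i>0, \ \lambda_i \ge \alpha\} \,.
\]
A row in neither set has $k_i=0$ and $f(i) \le \max\{0,\alpha-2\}$, so it forms a positive term with each of those rows. Hence at most $84000$ rows lie in neither set. Thus $|U|+|V|>p$ and $V-U = Q$. Moving one element from $U$ to $V$ costs at most $2$, so all classes are covered.

\smallskip
{\it Suppose that $\Delta = 1$.} Then no row is empty. If $k<p$ and $P \ge k$, then $q = \Gamma \ge kb + \min\{W,2\}$. As $k \nmid q$, this gives $s=k$ and $W \le 1$, contrary to Lemma \ref{flat}. So $k \ge p$ or $P<k$. We claim that $\Gamma_{k-1} + f(i) - 1 \ge q-1$ for every row $i$. For $k \ge p$ the left side is at least $m-p$. For $P<k<p$ we choose $k$ distinct rows including $i$ and all long rows, and see that it is at least $k(b-1)+r$.

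It follows that moving one element from $U_0$ to a row $i \notin U_0$ leaves gain at least $q-1$. For $k_i=0$ this is the claim, and for $k_i>0$ we have $\lambda_i \ge g+1$. If $U_0 \ne Q$, then $(Q \setminus U_0) - U_0 = Q \setminus \{0\}$, so all classes are covered. If $U_0 = Q$, then $X \le 1$ by \eqref{X}, and the terms of $X$ are $(k_i-k_{i'})^2$. So $k_i$ and $\ell_i$ are constant, and $p$ divides $\Gamma = q$, a contradiction.
\end{proof}

\begin{proposition} \label{three}
It is impossible that $p<q$ and $\nu$ is composite.
\end{proposition}

\begin{proof}
By \eqref{size} and $\nu \ge p^2$, we have
\begin{equation} \label{room}
m - \nu \ge (q-p+1)p - 1 \ge 2.95q \,.
\end{equation}

\case{1} $k \ge 1.5 \min\{q,10p\}$. By Lemmas \ref{conc} and \ref{rem}(3), $A$ has density less than $1/25$ in the cosets of the proper subgroups of index at most $11p$. So no coset of a proper subgroup contains more than $m/11$ elements of $A$.

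If $q<10p$, then $j<q$ by \eqref{room}. If $q \ge 10p$, then $g_{2p} \ge q/p-2$ and $j \le 2p$. Put $S = f^{(j)}$, $M = m-2j \ge \max\{\nu,0.99m\}$, $h = \max f^{(j)}$ and $t = \lceil 1.25h\nu/M \rceil \le 1.28p$. If $h \ge 10$, then $j \le q/9+1$, and otherwise $t \le 13$. In all cases $j+t \le \min\{k,1.4q\}$, and so $M-2t \ge \nu$.

Split $S$ into sequences $S_1$ and $S_2$ of lengths $\ell-j$ and $k-j$. Then $\Sigma_{k-j}(S)$ contains a translate of $\Sigma_t(S_1) + \Sigma_t(-S_2)$. By \eqref{rest} and Theorem \ref{Kn}, there is a subgroup of $Q$ of index $d>1$ whose cosets satisfy
\[
\sum_C \min\{t,S(C)\} - 2t \le d-2 \,.
\]
Let $\mu = \max_C S(C) \le \min\{M/10, h\nu/d\}$. If $\mu \le t$, the left side is $M-2t \ge d$. Otherwise it is at least $tM/\mu - 2t \ge 0.8tM/\mu \ge d$, a contradiction.

\case{2} $k < 1.5\min\{q,10p\}$. Lemma \ref{support} gives $j \le \lceil k/2 \rceil$, and so $\ell-j \ge \nu$ by \eqref{room}. Hence $f_0 \ge 0.45q$ by Lemma \ref{middle}. Thus $j \le 3$, and $k \ge q-29$ by Proposition \ref{dense}.

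Put $f' = f^{(j-1)}$. If $\max f' \ge q-1$, let $T$ be the set of all rows where $f'$ is largest. Otherwise let $T$ consist of one such row. By \eqref{add},
\[
Y = T + \Sigma_{k-j}(f' - 2 \cdot 1_T) \ne Q \,.
\]
The sequence here has length $k-j+v$ with $v \ge 0.99\ell \ge \nu/p$. By Proposition \ref{dense}, Lemma \ref{spread} applies to it with $\sigma = 0.35$ modulo every nontrivial proper subgroup of $Q$. So by Theorem \ref{Kn} the stabilizer of $Y$ is trivial, and the total count of the rows is less than $\nu+k$.

If $k \le q-2$, then $m \ge 2\nu$ by \eqref{w3}, and the total count is at least $(1-33/q)(m-4)-1 \ge \nu+k$. So $k \ge q-1$. Note that $f_0 \le q-1$ if $j=2$, and $f_0<0.6q$ if $j=3$. Therefore every row has count at least $f'(i)-1$, and with at most one exception the count is $f'(i)$ whenever $f'(i)<q-2$. As $q-2 \ge p$, the total count is at least
\[
(1-1/p)(m-4)-1 \ge \nu + q(p-1) - p^2 + p - 7 \ge \nu + 1.5q \,,
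\]
a contradiction.
\end{proof}

It remains to treat $p$-groups. We use the polynomial method of N. Alon, M.B. Nathanson and I.Z. Ruzsa \cite{ANR}. The reduction modulo a prime above $p$ follows an idea of G. K\'arolyi \cite{Ka} for cyclic groups, and the lifting of partitions below is a special case of a result of I.G. Macdonald \cite{Ma}.

\begin{proposition} \label{pgroup}
It is impossible that $G$ is a $p$-group.
\end{proposition}

\begin{proof}
Let $n = p^\rho$ with $\rho \ge 2$.

\case{1} $k \ne p$, or $G$ is not wide. Put $\Lambda = x_1+\ldots+x_k$ and $V = \prod_{i<i'}(x_i-x_{i'})$. By \cite{LT}, $G$ embeds in the group of points, in the maximal ideal of a $p$-adic ring of integers $\mathcal O$, of a one-dimensional formal group $F$ over $\mathcal O$. Indeed, the $p^t$-torsion of a Lubin-Tate group for the unramified extension of degree $h$ is isomorphic to $C_{p^t}^h$. Choose $E \supset \Sigma_k(A)$ with $|E| = n-1$. The series
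\[
V \prod_{z \in E} \bigl( (x_1 +_F \ldots +_F x_k) - z \bigr)
\]
vanishes on $A^k$. By Weierstrass division, it lies in the ideal generated by the polynomials $\prod_{a \in A}(x_i-a)$. Reducing modulo the maximal ideal and taking the terms of lowest degree, we get
\begin{equation} \label{ideal}
V\Lambda^{n-1} \in (x_1^m, \ldots, x_k^m) \quad \text{in characteristic } p \,.
\end{equation}

For a partition $\lambda$ of $n-1$ with at most $k$ parts, the coefficient of $x^{\lambda+(k-1,\ldots,0)}$ in $V\Lambda^{n-1}$ is the number of standard tableaux of shape $\lambda$. Call a pair $(k,\ell)$ {\it $\rho$-good} if this number is prime to $p$ for some $\lambda$ in the $k \times \ell$ rectangle. This property is symmetric and monotone, and for $\rho=1$ it means $k\ell \ge p-1$. We show by induction on $\rho$ that the following pairs are $\rho$-good, where $b = a_p$, $s = s_p$, and $\rho \ge 2$ except in (i):
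\begin{itemize}
\item[(i)] $k \mid p-1$ and $k\ell = n-1$;
\item[(ii)] $k=p$ and $\ell = \nu+1$;
\item[(iii)] $k<p$, $k \nmid p-1$ and $k+\ell = b\nu+s$;
\item[(iv)] $k,\ell>p$ and $k+\ell \ge \nu+p-1$.
\end{itemize}
Our admissible pair dominates one of these, so this contradicts \eqref{ideal}.

We have $\Lambda^{n-1} = \Lambda^{\nu-1} (\sum x_i^\nu)^{p-1}$. So if $x^\alpha$ occurs in $V\Lambda^{\nu-1}$ with all $\alpha_i<\nu$, and $\beta \ge 0$ has sum $p-1$, then $x^{\alpha+\nu\beta}$ occurs in $V\Lambda^{n-1}$. With $\beta = (b,\ldots,b)$ this gives (i).

For (ii) take the exponents $\gamma_i = \nu+\epsilon_i$ with $\epsilon = (-2,1,2,\ldots,p-2,p)$. The coefficient is $\pm (n-1)! \prod_{i<i'}(\gamma_i-\gamma_{i'}) / \prod \gamma_i!$. If $z = p\,\mathsf v_p(\nu!)$, the three factors have $p$-adic valuations $z+1-\rho$, $1$ and $z+2-\rho$. So the coefficient is prime to $p$. This also gives (iv) for $\rho=2$.

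In (iv) with $\rho \ge 3$ we may suppose that $k \le \ell$ and $k+\ell = \nu+p-1 = b\nu+s$. Here and in (iii) we have $s \le k-2$. It suffices that $(k-s,\nu-k)$ is $(\rho-1)$-good: then $\alpha$ ends with $s-1,\ldots,0$, and we let $\beta$ be $b$ in these places and $b-1$ in the others. If $k \le (\nu+1)/2$, that pair dominates $(2,(\nu-1)/2)$, and we use (i). Otherwise we use (iv) if $\rho \ge 3$, and $(k-s)(\nu-k) = (2k-p+1)(p-k) \ge p-1$ if $\rho=2$.

\case{2} $k=p$ and $G$ is wide. We may suppose that $m = \nu+p-1$, and $\nu \ge p^2$. Take a subgroup isomorphic to $C_p^2$. By convexity, at least $\nu(p-1)/2$ pairs of elements of $A$ have their difference in it. So we can choose $K$ among its $p+1$ subgroups of order $p$ such that at least $0.4\nu$ pairs lie within rows. If $f_0 \le 2$ and at least $0.9\nu$ rows are nonempty, there are at most $0.1\nu+p$ such pairs. Hence $j \le (p+1)/2$ by Lemma \ref{support}.

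If the support of $f^{(j)}$ had $N \ge 4\nu/p$ elements, then $(k-j,N-k+j)$ would be admissible for $Q$, contrary to \eqref{rest}. So the rows with $f^{(j)}(i) < p/8$ carry fewer than $\nu/2$ terms, and at least $0.49\nu/p$ rows have length at least $p/8$. As $G$ is wide, $Q$ is not cyclic. Hence some coset of a subgroup $C_p^2 \subset Q$ contains a set $B$ of $\lceil 0.4p \rceil$ such rows.

Put $t = \lceil p/19 \rceil$. If $20$ points of $B$ are collinear, then $tB$ contains a line by the Cauchy-Davenport Theorem. Otherwise, after a translation, every nontrivial character of $C_p^2$ takes each value at most $19$ times on $B$. Then at most half of its values on $B$ lie within the angle $\pi/100$ of any given direction, so its mean on $B$ has modulus at most $\vartheta = (1+\cos(\pi/100))/2$. As $p^2\vartheta^t<1$, Fourier inversion shows that $tB$ is a full plane. In both cases $tB$ contains a coset of a subgroup $H/K$ of order $p$.

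Let $A_0 \subset A$ consist of $t$ elements from each row in $B$ and $\lceil p/8 \rceil$ elements from one further row. Ten of the latter have gain at least $p$, so $\Sigma_{t+10}(A_0)$ contains a coset of $H$. The set $A \setminus A_0$ has $u+v$ elements, where $u = k-t-10 \ge 0.9k$ and $v \ge 0.9\ell$. By Proposition \ref{dense}, Lemma \ref{spread} applies with $\sigma = 0.35$ to every proper subgroup containing $H$. So by Theorem \ref{Kn}, $\Sigma_u(A \setminus A_0)$ meets every coset of $H$. Thus $\Sigma_k(A) = G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $c = \max\{p_0,n_0\}$. By Proposition \ref{nec}, conditions (A) and (B) are necessary. If $p<p_0$, then $k>p$ and $n \ge n_0$, and they are sufficient by Proposition \ref{smallp}. If $p \ge p_0$, a minimal counterexample has $k \ge k_0$ by Proposition \ref{smallk}, and Propositions \ref{pq}, \ref{three} and \ref{pgroup} exclude every possible order. Finally, if $k \ge c$, then either $p \ge c$, or $k>p$ and $n \ge c$.
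\end{proof}

\end{document}
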